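\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\normalsize\bfseries A SUBTRACTION-FREE FORM OF THE ATIYAH--BOTT FORMULA}
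\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norm-square localization gives the cohomology of the moduli space of flat connections on a surface as an alternating sum. We remove the cancellation from this formula, in every rank and genus, for degree $\pm1$. The cohomology of the moduli space times two flag manifolds is shown to be a direct sum, indexed by plane trees, of Tate twists of the cohomology of products of symmetric powers and Jacobians of the surface. Up to Tate twists the flag manifolds can be dropped, and the summands are then indexed by intervals of the Tamari lattice. Decompositions of this kind were known in ranks $2$ and $3$. The main tool is a Lax equation satisfied by the localization formulas of all ranks taken together.
\end{abstract}

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\ge2$ and let $G=SU(r)$, $r\ge 2$. Flat $G$-connections on the complement of a disc in $C$, modulo gauge transformations that are trivial on the boundary, form the basic example of a proper Hamiltonian $LG$-space \cite{AMM}. Let $M_{r,d}$ be its reduced space at the central holonomy $e^{2\pi id/r}$. For $r,d$ coprime, this is the smooth projective variety of stable bundles on $C$ of rank $r$ with a fixed determinant of degree $d$. Much of what is known about its topology comes from the norm-square of a moment map. Atiyah and Bott \cite{AB} used the Yang--Mills functional to recover the recursion of \cite{HN,DR} for its Betti numbers, and Witten \cite{Witten} localized its intersection pairings to the same critical set. The Morse theory was extended to all proper Hamiltonian $LG$-spaces by Bott, Tolman and Weitsman \cite{BTW}, and the localization of pairings by Loizides \cite{Loizides}.

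These formulas are infinite sums in which almost everything cancels. The first example in \cite{Loizides} writes a function supported on small triangles as a signed sum of indicator functions of half-planes. The Atiyah--Bott recursion was solved by Zagier \cite{Zagier} and Laumon--Rapoport \cite{LR}, but the solution has $2^{r-1}$ terms of alternating sign, each with a pole of order $2r-2$ at $1$. It does not show that the Betti numbers are non-negative, nor what the cohomology is made of.

The purpose of this paper is to remove the cancellation when $d\equiv\pm1 \bmod r$. Let $C_k$ be the $k$-th symmetric power of $C$, let $\Jac$ be the Jacobian, and let $\Fl_n$ be the manifold of complete flags in $\mathbb C^n$. We prove that there is an isomorphism of rational Hodge structures
\begin{equation}\label{Goal1}
H^*(M_{r,d}\times \Fl_r\times \Fl_{r-1})\simeq\bigoplus H^*\big(C_{k_1}\times\cdots\times C_{k_m}\times \Jac^{\,r-1-m}\big)(-e),\qquad k_i\le g-1.
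\end{equation}
The summands and their Tate twists are given by an explicit sum over plane trees with $r$ vertices, in which every term is positive (Theorem \ref{TreeFormula}). If Tate twists are disregarded, the flag manifolds are not needed:
\begin{equation}\label{Goal2}
H^*(M_{r,d})\sim\bigoplus_{P\le Q} H^*(\Jac)^{\otimes (r-1-\ell)}\otimes V_{a_1}\otimes\cdots\otimes V_{a_\ell}.
\end{equation}
Here $P\le Q$ runs over the intervals of the Tamari lattice of Dyck paths of size $r-1$, the numbers $a_1,\dots,a_\ell$ are the lengths of the ascents of $Q$, and $V_a$ is an explicit sum of copies of the $H^*(C_k)$ (Theorem \ref{Tamari}). One consequence is the closed formula
\begin{equation}\label{Goal3}
\dim H^*(M_{r,d})=4^{(g-1)(r-1)}\,\frac{2g}{r(r-1)}\binom{(2g-1)r}{r-2}.
\end{equation}
We also obtain a subtraction-free formula for the equivariant Poincar\'e series in degree $0$, and the large genus asymptotics of $\dim H^*(M_{r,d})$ for all coprime $r,d$.

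In rank $2$ a positive formula comes from the perfect Morse function of Thaddeus \cite{Thaddeus}. The decomposition into symmetric powers is due to del Ba\~no \cite{dB2}, Lee \cite{Lee} and Belmans--Galkin--Mukhopadhyay \cite{BGM}, and it was lifted to the derived category by Tevelev and Torres \cite{TT,Tevelev}. G\'omez and Lee \cite{GL} found a decomposition in rank $3$; see also \cite{FHP}. They conjectured that in every rank the derived category of $M_{r,d}$ has a semiorthogonal decomposition into derived categories of products of symmetric powers and Jacobians. Such a decomposition would give a relation of the form \eqref{Goal2}. So Theorem \ref{Tamari} proves the cohomological form of their conjecture in all ranks for $d\equiv\pm1$, and it specifies the components to look for. To our knowledge no such decomposition was known for any $r\ge4$.

Three things are not proved here. We do not treat coprime degrees $d\not\equiv\pm1$, which occur for $r=5$ and $r\ge7$, beyond the asymptotic statement. We remove the flag manifolds from \eqref{Goal1} while keeping the Tate twists only for $r\le4$. We prove nothing about derived categories.

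The proof treats all ranks at once. Zagier's sums turn out to be coefficients of the eigenfunction of an infinite soliton solution of the Volterra lattice. A product of two such eigenfunctions satisfies a linear recursion with positive coefficients, and a comparison of residues closes this recursion. The uniqueness argument of Lemma \ref{Lax} is standard in soliton theory, and Lemma \ref{Product} is a difference analogue of the Gelfand--Dickey equation for products of eigenfunctions; see \cite{Dickey}. Related bilinear expressions in Zagier's sums appear in the study of higher rank zeta functions by Mozgovoy--Reineke \cite{MR1} and Weng--Zagier \cite{WZ}. The passage to Tamari intervals uses a theorem of Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle \cite{BCP}. The numbers of these intervals have occurred before as Euler characteristics of Kronecker moduli spaces \cite{ACMR}.

The paper is arranged as follows. Section 2 recalls the Atiyah--Bott formula and puts it in a symmetric form. In Section 3 we construct the eigenfunction and prove three identities for it. Section 4 deduces the formulas above, and Section 5 works out ranks $2$, $3$ and $4$. Appendix A solves the recursion when Tate twists are disregarded.

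\vspace{0.3cm}
\noindent\textbf{Notation.} Let $v$ be an indeterminate. We put $L=v^2$ and
\[
\{n\}=v^n-v^{-n},\qquad [n]=\frac{\{n\}}{\{1\}},\qquad \qbin nk=\frac{[n]!}{[k]!\,[n-k]!},\qquad X_n=v^{2n-1}+v^{1-2n}.
\]
Here $[n]!=[1]\cdots[n]$, and likewise for $\{n\}!$. For $0\le k\le n$ the elements $[n]$ and $\qbin nk$ lie in $\N[v^{\pm1}]$. Note that
\begin{equation}\label{Nodes}
X_i-X_j=\{i-j\}\{i+j-1\}.
\end{equation}
For a rational function $h$ of $X$, we write $\pol(h)$ for the sum of its principal parts at its finite poles, and $\res(h)$ for the sum of its residues there. Equivalently, these are the negative part and the coefficient of $X^{-1}$ in its expansion at $X=\infty$.

Let $K_0$ be the Grothendieck ring of the semisimple category of polarizable rational Hodge structures, and identify $L$ with the class of $\Q(-1)$. This ring is a free $\Z[L^{\pm1}]$-module. It is an integral domain, because Mumford--Tate groups are connected. Let $\calK=K_0\oplus vK_0$. For a smooth projective variety $Y$, let
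\[ \cl Y=v^{-\dim Y}\sum_i H^i(Y)\in\calK .\]
For example $\cl{\Fl_n}=[n]!$. We write $J=\cl\Jac$ and $c_k=\cl{C_k}$. The \emph{Poincar\'e map} $\calK\to\Z[v^{\pm1}]$ sends a Hodge structure of weight $i$ and dimension $b$ to $bv^i$.

\section{The Atiyah--Bott formula}

\subsection{Localization for the Yang--Mills functional.}
It is convenient to work with $U(r)$. Let $N_{r,d}$ be the moduli space of semistable bundles of rank $r$ and degree $d$. For $r,d$ coprime, $\cl{N_{r,d}}=J\cl{M_{r,d}}$ by \cite{HN}. Tensor products and duals show that $M_{r,d}$ depends only on $\pm d \bmod r$. Put $P(w)=\sum_i\wedge^iH^1(C)\,w^i$ and
\[
A_n=\frac{P(1)}{1-L}\prod_{i=1}^{n-1}\frac{P(L^i)}{(1-L^i)(1-L^{i+1})}.
\]
The critical sets of the Yang--Mills functional are indexed by sequences $(n_1,d_1),\dots,(n_s,d_s)$ with sum $(r,d)$ and $d_1/n_1>\dots>d_s/n_s$. The functional is equivariantly perfect \cite{AB}. Hence the equivariant Poincar\'e series $E_{r,d}$ of its minima satisfy
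\[
A_r=\sum L^{\sum_{i<j}(n_jd_i-n_id_j+(g-1)n_in_j)}\,E_{n_1,d_1}\cdots E_{n_s,d_s}
\]
after applying the Poincar\'e map, the sum being over all such sequences. We use the solution of this recursion.

\begin{theorem}[\cite{Zagier,LR,dB1}]\label{ZagierFormula}
Write $N_j=n_1+\dots+n_j$, and set
\[
E_{r,d}=\sum_{n_1+\dots+n_s=r}(-1)^{s-1}L^{(g-1)\sum_{i<j}n_in_j}\prod_{j=1}^sA_{n_j}\prod_{j=1}^{s-1}\frac{L^{(n_j+n_{j+1})(1+\lfloor N_jd/r\rfloor-N_jd/r)}}{1-L^{n_j+n_{j+1}}},
\]
where the sum is over ordered tuples of positive integers.
\begin{enumerate}
\item Under the Poincar\'e map, $E_{r,d}$ becomes the equivariant Poincar\'e series of the minimum of the Yang--Mills functional in rank $r$ and degree $d$.
\item If $r,d$ are coprime, then $(1-L)E_{r,d}=\sum_iH^i(N_{r,d})$ in $\calK\otimes\Q(v)$.
\end{enumerate}
\end{theorem}

The second statement is the Hodge realization of del Ba\~no's formula \cite{dB1} for the motive of $N_{r,d}$.

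\subsection{A symmetric form.}
Since $\wedge^{2g-i}H^1=L^{g-i}\wedge^iH^1$, there is a polynomial $f\in\calK[X]$ of degree $g$ such that
\[ P(Y/v)=Y^gf(Y+Y^{-1}). \]
Then $P(L^{i-1})=v^{(2i-1)g}f(X_i)$, and in particular $f(X_1)=J$. The Poincar\'e map sends $f$ to $(X+2)^g$. Define
\[ B_n=\frac{f(X_1)\cdots f(X_n)}{\{n\}!\,\{n-1\}!}. \]
By \eqref{Nodes},
\begin{equation}\label{BRatio}
B_1=\frac{f(X_1)}{\{1\}},\qquad B_n=\frac{f(X_n)}{X_n-X_1}\,B_{n-1}\quad(n\ge2).
\end{equation}
Using $1-L^i=-v^i\{i\}$ one finds $A_n=-v^{(g-1)n^2}B_n$, and therefore
\begin{equation}\label{Centered}
v^{-(g-1)r^2}E_{r,d}=\sum_{n_1+\dots+n_s=r}\frac{(-1)^s\,v^{\sigma}\,B_{n_1}\cdots B_{n_s}}{\{n_1+n_2\}\cdots\{n_{s-1}+n_s\}},
\end{equation}
where $\sigma=\sum_{j<s}(n_j+n_{j+1})(1+2\lfloor N_jd/r\rfloor-2N_jd/r)$. We have $\sum_{j<s}(n_j+n_{j+1})=2r-n_1-n_s$, and the sum $\sum_{j<s}(n_j+n_{j+1})N_j$ telescopes to $r(r-n_s)$. Thus
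\begin{equation}\label{Phases}
\sigma=2r-n_1-n_s\quad\text{if }d=0,\qquad\qquad \sigma=n_s-n_1\quad\text{if }d=1.
\end{equation}
In these two cases $\sigma$ depends only on the first and last parts. This is the reason for our restriction on the degree.

\begin{definition}
For $r\ge1$ let
\begin{equation}\label{DefS}
S_r=\{1\}\sum_{n_1+\dots+n_s=r}\frac{(-1)^{s-1}\,v^{n_s-n_1}\,B_{n_1}\cdots B_{n_s}}{\{n_1+n_2\}\cdots\{n_{s-1}+n_s\}}.
\end{equation}
\end{definition}

Since $\dim N_{r,1}=(g-1)r^2+1$, Theorem \ref{ZagierFormula} says that
\begin{equation}\label{SisN}
S_r=\cl{N_{r,1}}=J\cl{M_{r,\pm1}}.
\end{equation}

\subsection{Symmetric powers and divided differences.}
Let
\[ \zeta(X)=\frac{f(X)-f(X_1)}{X-X_1}. \]
For a non-empty finite set $I\subset\{2,3,\dots\}$, let $\zeta[I]$ be the divided difference of the polynomial $\zeta$ at the points $X_i$, $i\in I$. Put $\zeta[\emptyset]=J$. In both cases $\zeta[I]$ is the divided difference of $f$ at $X_1$ and the $X_i$, that is,
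\begin{equation}\label{DivDiff}
\zeta[I]=\res\frac{f(X)}{(X-X_1)\prod_{i\in I}(X-X_i)}.
\end{equation}

\begin{lemma}\label{Positivity}
If $|I|=m\ge1$, then $\zeta[I]=\sum_{j=0}^{g-1}T_j[I]\,c_{g-1-j}$, where
\[
\sum_{j\ge0}T_j[I]\,w^j=\frac{(1-w^2)\,w^{m-1}}{\prod_{i\in I}(1-v^{2i-1}w)(1-v^{1-2i}w)}.
\]
Each $T_j[I]$ lies in $\N[v^{\pm1}]$.
\end{lemma}

\begin{proof}
Macdonald's formula \cite{Macdonald} states that $\sum_kH^*(C_k)w^k=P(w)/((1-w)(1-Lw))$. With $w=Y/v$ and $X=Y+Y^{-1}$ it becomes
\[ \frac{f(X)}{X-X_1}=\sum_{k\ge0}c_kY^{k-g+1}. \]
The expansion of $J/(X-X_1)$ contains only positive powers of $Y$, and $\zeta$ is invariant under $Y\mapsto Y^{-1}$. Hence
\begin{equation}\label{ZetaExpansion}
\zeta(X)=\sum_{j=0}^{g-1}c_{g-1-j}T_j(X),\qquad T_0=1,\quad T_j=Y^j+Y^{-j}\ \ (j\ge1).
\end{equation}
Now $\sum_jT_j(X)w^j=(1-w^2)/(1-Xw+w^2)$, and the divided difference of $1/(1-Xw+w^2)$ over $I$ is $w^{m-1}/\prod_{i\in I}(1-X_iw+w^2)$. This gives the formula. For positivity, combine $1-w^2$ with the factor belonging to one $i\in I$. The result is $\sum_jT_j(X_i)w^j$, whose coefficients lie in $\N[v^{\pm1}]$.
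\end{proof}

From now on we may regard $J,c_0,\dots,c_{g-1}$ as indeterminates over $\Q(v)$, with $\zeta$ defined by \eqref{ZetaExpansion} and $f=J+(X-X_1)\zeta$. Identities proved in this setting specialize to $\calK\otimes\Q(v)$.

\section{The Lax equation}

\subsection{The eigenfunction.}
Let $z$ be a formal variable recording the rank. The equations
\begin{equation}\label{DefPsi}
\psi(\lambda,z)=1-\sum_{n\ge1}\frac{R_n(z)}{\lambda-L^{-n}},\qquad R_n(z)=B_nz^n\psi(L^n,z)
\end{equation}
determine power series $\psi$ and $R_n$ in $z$, one order at a time. The coefficients of $\psi$ are rational functions of $\lambda$. Put
\[ R(z)=\sum_nR_n(z),\qquad \theta(z)=\psi(0,z)=1+\sum_nL^nR_n(z). \]
Since $1/(L^n-L^{-n'})=v^{n'-n}/\{n+n'\}$, iterating \eqref{DefPsi} gives
\begin{equation}\label{Chains}
R_n(z)=\sum_{s\ge1}\ \sum_{\substack{n_1,\dots,n_s\\ n_1=n}}\frac{(-1)^{s-1}v^{n_s-n_1}B_{n_1}\cdots B_{n_s}}{\{n_1+n_2\}\cdots\{n_{s-1}+n_s\}}\,z^{n_1+\dots+n_s}.
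\end{equation}
In particular $\{1\}R(z)=\sum_rS_rz^r$.

\begin{lemma}\label{Lax}
Let $F(z)=\theta(z)/\theta(z/L)$. Then
\begin{equation}\label{LaxEq}
(1+\lambda^{-1})\,\psi(\lambda,z)=\psi(\lambda,Lz)+F(z)\,\lambda^{-1}\psi(\lambda,z/L).
\end{equation}
Moreover $F(z)=1+\sum_{k\ge1}v^k[k]S_kz^k$, and
\begin{equation}\label{Expansions}
\psi=1-R(z)\lambda^{-1}+O(\lambda^{-2})\ \text{ at }\infty,\qquad \psi/\theta=1+R(L^2z)\lambda+O(\lambda^2)\ \text{ at }0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{DefPsi}, each of the three terms $h$ in \eqref{LaxEq} satisfies
\[ \Res_{\lambda=L^{-n}}h=-B_n(Lz)^n\,h|_{\lambda=L^n}\qquad(n\ge1). \]
Let $\Delta$ be the difference of the two sides. It vanishes at $\infty$, and it is regular at $0$ by the choice of $F$. Therefore
\[ \Delta(\lambda)=-\sum_n\frac{B_n(Lz)^n\Delta(L^n)}{\lambda-L^{-n}}. \]
If $z^m$ divides $\Delta$ then so does $z^{m+1}$, and hence $\Delta=0$.

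The first expansion in \eqref{Expansions} is immediate. The coefficient of $\lambda^{-1}$ in \eqref{LaxEq} at $\infty$ then gives $F(z)=1+R(Lz)-R(z)$, which is the stated formula for $F$. Write $\psi/\theta=1+\theta_1(z)\lambda+\cdots$ at $0$. The constant term of \eqref{LaxEq} at $0$, divided by $\theta(z)$, gives
\[ \theta_1(z)-\theta_1(z/L)=F(Lz)-1=R(L^2z)-R(Lz). \]
Both $\theta_1$ and $R$ vanish at $z=0$, so $\theta_1(z)=R(L^2z)$.
\end{proof}

\subsection{Products of eigenfunctions.}
For $\epsilon=\pm1$ put
\[
p^\epsilon=\frac{\psi(a,z)\,\psi(b,z)}{\theta(z)},\qquad
(a,b)=\begin{cases}(\lambda,\ L/\lambda)&\epsilon=+1,\\ (\lambda/L,\ 1/\lambda)&\epsilon=-1.\end{cases}
\]
The involution $\lambda\mapsto L/\lambda$ exchanges $a$ and $b$. So the coefficients of $p^\epsilon$ are rational functions of
\[ X=\lambda/v+v/\lambda. \]
We have $p^\epsilon=1$ at $X=\infty$, and the point $\lambda=L^n$ corresponds to $X=X_n$. The two factors have no common pole in $\lambda$, and neither has a pole at the branch points $\lambda=\pm v$. Hence the poles of $p^\epsilon$ are simple. They lie at $X_n$, with $n\ge2$ for $p^+$ and $n\ge1$ for $p^-$. Define rational functions $x_n^\epsilon(X)$ by
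\[ p^\epsilon=\sum_{n\ge0}p^\epsilon_nz^n,\qquad p^\epsilon_n=\epsilon L^n[2n+\epsilon]\,x^\epsilon_n, \]
so that $x_0^\epsilon=1$.

\begin{lemma}\label{Product}
For $n\ge1$, with $e=2n+\epsilon$,
\[
[n][n+\epsilon]\,(X-v^e-v^{-e})\,x^\epsilon_n=\sum_{k=1}^n[k][e-k][e-2k]\,S_k\,x^\epsilon_{n-k}.
\]
\end{lemma}

\begin{proof}
Adjoin $\lambda^{1/2}$, and choose square roots with $a^{1/2}b^{1/2}=v^\epsilon$ and $a^{1/2}/b^{1/2}=\lambda/v$. Put $\xi=a^{1/2}+a^{-1/2}$ and $\xi'=b^{1/2}+b^{-1/2}$. Then
\begin{equation}\label{Xi}
\xi\xi'=X+X_1,\qquad \xi^2+\xi'^2=X_1X+4.
\end{equation}
For $j\in\Z$ let $\phi_j=a^{j/2}\psi(a,L^jz)$, $\phi'_j=b^{j/2}\psi(b,L^jz)$, $\Theta_j=\theta(L^jz)$ and $F_j=\Theta_j/\Theta_{j-1}$. Equation \eqref{LaxEq} reads
\begin{equation}\label{ThreeTerm}
\xi\phi_j=\phi_{j+1}+F_j\phi_{j-1},\qquad \xi'\phi'_j=\phi'_{j+1}+F_j\phi'_{j-1}.
\end{equation}
Define
\[ W_j=\frac{\phi_j\phi'_j}{\Theta_j},\qquad U_j=\frac{\phi_j\phi'_{j-1}}{\Theta_{j-1}},\qquad U'_j=\frac{\phi'_j\phi_{j-1}}{\Theta_{j-1}}. \]
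Then $W_0=p^\epsilon$. For each of these three sequences, raising $j$ by one multiplies the coefficient of $z^n$ by $v^\epsilon L^n=v^e$. Multiplying the equations \eqref{ThreeTerm} by $\phi'_j/\Theta_j$ and $\phi_j/\Theta_j$ respectively gives
\begin{equation}\label{Linear}
\xi W_0=U_1+U'_0,\qquad \xi'W_0=U'_1+U_0.
\end{equation}
Solving \eqref{ThreeTerm} for $\phi_1$ and $\phi'_1$, multiplying the results and dividing by $\Theta_0$ gives
\begin{equation}\label{Quadratic}
F_1W_1-F_0W_{-1}=\xi\xi'W_0-\xi U_0-\xi'U'_0.
\end{equation}
We compare coefficients of $z^n$. By \eqref{Linear}, the coefficients of $U_0$ and $U'_0$ are
\[ \frac{v^e\xi-\xi'}{v^{2e}-1}\,p^\epsilon_n\qquad\text{and}\qquad\frac{v^e\xi'-\xi}{v^{2e}-1}\,p^\epsilon_n. \]
Put $\gamma=v^e+v^{-e}$. The right side of \eqref{Quadratic} then has coefficient $(\gamma\xi\xi'-\xi^2-\xi'^2)p_n^\epsilon/\{e\}$. By the formula for $F$ in Lemma \ref{Lax}, the left side has coefficient
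\[ \{e\}p^\epsilon_n+\sum_{k=1}^nL^k[k]\{e-k\}S_k\,p^\epsilon_{n-k}. \]
By \eqref{Xi} and $\{e\}^2=\gamma^2-4$,
\[ \gamma\xi\xi'-\xi^2-\xi'^2-\{e\}^2=(\gamma-X_1)(X-\gamma)=\{n\}\{n+\epsilon\}(X-\gamma). \]
Thus $\{n\}\{n+\epsilon\}(X-\gamma)p^\epsilon_n/\{e\}=\sum_kL^k[k]\{e-k\}S_kp^\epsilon_{n-k}$. Substituting the definition of $x^\epsilon_n$ gives the result.
\end{proof}

\subsection{Comparison of residues.}
So far the $B_n$ could have been arbitrary. The next lemma uses \eqref{BRatio}.

\begin{lemma}\label{Residues}
For $r\ge1$,
\[ x^-_r=-\pol\frac{f(X)\,x^+_{r-1}}{X-X_1},\qquad\qquad \res(x^-_r)=-S_r. \]
\end{lemma}

\begin{proof}
Near $\lambda=L^n$ we have $X-X_n=L^{-n}\{2n-1\}(\lambda-L^n)+\cdots$. If $b$ takes the value $L^{-m}$ at this point, with $m\ge1$, then $\psi(b)=L^{m+n}R_m/(\lambda-L^n)+\cdots$. Here $m=n$ for $\epsilon=-1$ and $m=n-1$ for $\epsilon=+1$. Using $R_m=B_mz^m\psi(L^m)$, we find
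\begin{align*}
\Res_{X=X_n}p^-&=\{2n-1\}\,B_n(Lz)^n\,\psi(L^n)\psi(L^{n-1})/\theta&&(n\ge1),\\
\Res_{X=X_n}p^+&=\{2n-1\}\,B_{n-1}(Lz)^{n-1}\,\psi(L^n)\psi(L^{n-1})/\theta&&(n\ge2).
\end{align*}
Also $p^+(X_1)=\psi(L)\psi(1)/\theta$. By \eqref{BRatio}, $p^-$ and $Lzfp^+/(X-X_1)$ have the same residue at every $X_n$, $n\ge1$. Hence
\[ p^--1=Lz\,\pol\frac{fp^+}{X-X_1}. \]
The coefficient of $z^r$ is the first assertion.

By \eqref{Expansions}, $p^-=1+(R(L^2z)-LR(z))\lambda^{-1}+O(\lambda^{-2})$ at $\infty$. Since $\lambda^{-1}=v^{-1}X^{-1}+O(X^{-3})$,
\[ \res(p^-_r)=\frac{L^{2r}-L}{v}\cdot\frac{S_r}{\{1\}}=L^r[2r-1]S_r. \]
This is the second assertion.
\end{proof}

\section{Subtraction-free formulas}

\subsection{The recursion.}
Lemma \ref{Product} with $\epsilon=+1$ and Lemma \ref{Residues} together give the following replacement for the Atiyah--Bott recursion.

\begin{theorem}\label{Recursion}
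The classes $S_r=\cl{N_{r,1}}$, and the rational functions $x_n=x_n^+$, are determined by $x_0=1$ and
\[
S_{n+1}=\res\frac{f(X)\,x_n}{X-X_1},\qquad
x_n=\frac1{X-X_{n+1}}\sum_{k=1}^n\frac{[k][2n+1-k][2n+1-2k]}{[n][n+1]}\,S_k\,x_{n-k}.
\]
\end{theorem}

All the $q$-integers in this recursion have positive arguments. Each $x_n$ is a combination of products of factors $1/(X-X_i)$ with distinct $i\ge2$. So the residues are sums of the divided differences \eqref{DivDiff}, which are positive by Lemma \ref{Positivity}.

\subsection{The decomposition.}
We now clear the denominators. For $0\le j<n$ let
\[ \kappa(n,j)=[n+j+1]\,[2j+1]\qbin{n-1}{j}\qbin{n}{j+1}\in\N[v^{\pm1}]. \]
By a \emph{plane tree} we mean a rooted tree in which the children of each vertex are ordered. Suppose a vertex $\nu$ has $m\ge0$ children, and that the subtrees rooted at these children have $k_1,\dots,k_m$ vertices, in order. Put $n_i=k_1+\dots+k_i$, $n_0=0$, and
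\[ I(\nu)=\{n_1+1,\dots,n_m+1\},\qquad \kappa(\nu)=\prod_{i=1}^m\kappa(n_i,n_{i-1}). \]
For a leaf, $I(\nu)=\emptyset$ and $\kappa(\nu)=1$.

\begin{theorem}\label{TreeFormula}
Let $d\equiv\pm1\bmod r$. Then
\begin{equation}\label{TreeEq}
[r]!\,[r-1]!\;J\,\cl{M_{r,d}}=\sum_\tau\ \prod_{\nu\in\tau}\kappa(\nu)\,\zeta[I(\nu)],
\end{equation}
where the sum is over plane trees $\tau$ with $r$ vertices.
\end{theorem}

\begin{proof}
Put $\tilde S_k=[k]![k-1]!\,S_k$ and $\tilde x_n=[n]![n+1]!\,x_n$. With $j=n-k$ we have
\[ \frac{[k]\,[n-1]!\,[n]!}{[k]!\,[k-1]!\,[j]!\,[j+1]!}=\qbin{n-1}{j}\qbin n{j+1}. \]
So Theorem \ref{Recursion} becomes
\[
\tilde S_{n+1}=\res\frac{f\,\tilde x_n}{X-X_1},\qquad \tilde x_n=\frac1{X-X_{n+1}}\sum_{j=0}^{n-1}\kappa(n,j)\,\tilde S_{n-j}\,\tilde x_j.
\]
Iterating the second equation and using \eqref{DivDiff},
\[
\tilde S_{n+1}=\sum_{0=n_0<\dots<n_m=n}\zeta[\{n_1+1,\dots,n_m+1\}]\prod_{i=1}^m\kappa(n_i,n_{i-1})\,\tilde S_{n_i-n_{i-1}}.
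\]
The right side of \eqref{TreeEq} satisfies the same recursion, as one sees by removing the root. Both start with $\tilde S_1=J$. Now apply \eqref{SisN}.
\end{proof}

\begin{corollary}\label{Decomposition}
Let $d\equiv\pm1\bmod r$. The Hodge structure $H^*(M_{r,d}\times\Fl_r\times\Fl_{r-1})$ is a direct sum of Tate twists of Hodge structures
\[ H^*(C_{k_1}\times\dots\times C_{k_m}\times\Jac^{\,r-1-m}),\qquad 0\le k_i\le g-1. \]
The summands are obtained by expanding \eqref{TreeEq} and removing one factor $J$.
\end{corollary}

\begin{proof}
Each leaf of $\tau$ contributes a factor $J$. By Lemma \ref{Positivity}, each other vertex contributes a combination of $c_0,\dots,c_{g-1}$ with coefficients in $\N[v^{\pm1}]$. Every tree has a leaf, and $J$ is not a zero divisor in $\calK$, so one factor $J$ can be cancelled. Multiply by the power of $v$ that turns the left side into the class of $H^*(M_{r,d}\times\Fl_r\times\Fl_{r-1})$. The right side is then a sum of terms $v^eH^*(Y)$, with $Y$ a product as in the statement. These terms cannot cancel and their sum lies in $K_0$, so every $e$ is even. By semisimplicity, the equality of classes gives an isomorphism.
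\end{proof}

\begin{remark}
Under the Poincar\'e map, $\zeta[I]$ becomes the complete homogeneous symmetric polynomial of degree $g-|I|$ in the quantities $X_i+2$, $i\in I\cup\{1\}$. Thus \eqref{TreeEq} is in particular a subtraction-free formula for the Poincar\'e polynomial of $M_{r,d}$.
\end{remark}

\subsection{Degree zero.}
The space $\mathrm{Hom}(\pi_1C,U(r))$ is singular, and the Atiyah--Bott formula computes its $U(r)$-equivariant Poincar\'e series $E_{r,0}$. Degrees $0$ and $1$ are related by the Hecke correspondence (compare \cite{MR2}), and the resulting identity can be read off from Lemma \ref{Lax}.

\begin{corollary}
After applying the Poincar\'e map,
\[
1+\sum_{r\ge1}v^{-(g-1)r^2}E_{r,0}\,z^r=\prod_{j\ge1}\Big(1+\sum_{k\ge1}v^{(2j-1)k}[k]S_kz^k\Big).
\]
With Theorem \ref{TreeFormula}, this is a subtraction-free formula for $E_{r,0}$.
\end{corollary}

\begin{proof}
By \eqref{Chains}, the coefficient of $z^r$ in $\theta(z/L)$ is the sum in \eqref{DefS}, without the factor $\{1\}$ and with $v^{n_s-n_1}$ replaced by $v^{n_1+n_s-2r}$. Take $f=(X+2)^g$ and substitute $v^{-1}$ for $v$. This fixes the $S_k$, by Theorem \ref{Recursion}, and changes the signs of $B_n$ and $\{n\}$. By \eqref{Centered} and \eqref{Phases}, it turns $\theta(z/L)$ into the left side $E(z)$ of the corollary. The relation $\theta(z)=F(z)\theta(z/L)$ becomes
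\[ E(z/L)=\Big(1+\sum_kv^{-k}[k]S_kz^k\Big)E(z). \]
Iterate this, noting that each coefficient of $E(L^jz)-1$ tends to $0$ $v$-adically as $j\to\infty$.
\end{proof}

\subsection{Tamari intervals.}
Write $H\sim H'$ if two polarizable Hodge structures have the same simple summands up to Tate twist, counted with multiplicity. Equivalently, their classes agree in the torsion-free ring $K_0/(L-1)$. Passing to this ring amounts to setting $v=1$.

By Theorem \ref{Recursion}, the $S_r$ are polynomials in $J$ and the $c_k$ whose coefficients are regular at $v=1$. At $v=1$ all the $X_i$ equal $2$. Put $y=X-2$ and write
\[ f=J+\sum_{a\ge1}f_ay^a=J\exp\Big(\sum_{k\ge1}\frac{\pi_k}{k}\,y^k\Big). \]
Then $f_a$ is the value at $v=1$ of $\zeta[I]$, for any $I$ with $|I|=a$. By Lemma \ref{Positivity} it is the class of
\[ V_a=\bigoplus_{j=0}^{g-1}H^*(C_{g-1-j})^{\oplus m(j,a)},\qquad m(j,a)=\binom{j+a-1}{2a-2}+\binom{j+a-2}{2a-2}, \]
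where $\binom nk=0$ for $n<k$. The next result is proved in Appendix A.

\begin{proposition}\label{Lagrange}
At $v=1$, the series $u=\sum_rrS_rz^r$ satisfies
\[ u=z\,\Phi(u),\qquad \Phi(u)=J\exp\Big(\sum_{k\ge1}\binom{2k}{k}\frac{\pi_k}{k}\,u^k\Big). \]
\end{proposition}

A \emph{Dyck path} of size $n$ is a path of north and east steps from $(0,0)$ to $(n,n)$ that stays weakly above the diagonal. Its \emph{ascents} are its maximal runs of north steps. In the \emph{Tamari order} one moves up by exchanging an east step with the shortest non-empty Dyck subpath that immediately follows it. The numbers of intervals $P\le Q$ for $n=1,2,3,4$ are $1,3,13,68$.

\begin{theorem}\label{Tamari}
Let $d\equiv\pm1\bmod r$. Then
\[ H^*(M_{r,d})\sim\bigoplus_{P\le Q}H^*(\Jac)^{\otimes(r-1-\ell)}\otimes V_{a_1}\otimes\dots\otimes V_{a_\ell}, \]
where the sum is over Tamari intervals of size $r-1$, and $a_1,\dots,a_\ell$ are the lengths of the ascents of $Q$.
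\end{theorem}

\begin{proof}
Let $h_a$ and $\pi_k$ denote the complete and power sum symmetric functions. The case $m=1$ of the main theorem of \cite{BCP} computes the character of the symmetric group on labelled Tamari intervals of size $n$. Its value at cycle type $\mu=(\mu_1,\dots,\mu_l)$ is $(n+1)^{l-2}\prod_i\binom{2\mu_i}{\mu_i}$. In terms of Frobenius characteristics this says
\[
\sum_{P\le Q}h_{a_1}\cdots h_{a_\ell}=\frac1{(n+1)^2}\,[u^n]\exp\Big((n+1)\sum_{k\ge1}\binom{2k}k\frac{\pi_k}ku^k\Big),
\]
where $[u^n]$ extracts the coefficient of $u^n$. Specialize $h_a$ to $f_a/J$; the two meanings of $\pi_k$ then agree. By Proposition \ref{Lagrange} and Lagrange inversion, $S_r=r^{-2}[u^{r-1}]\Phi(u)^r$ at $v=1$. Therefore
\[ S_r/J=\sum_{P\le Q}J^{r-1-\ell}f_{a_1}\cdots f_{a_\ell}\qquad\text{at }v=1, \]
as polynomials in $J$ and the $c_k$. The proof of Corollary \ref{Decomposition} gives an identity in $\calK$ between $[r]![r-1]!\cl{M_{r,d}}$ and the polynomial $[r]![r-1]!S_r/J$. Set $v=1$ in it, and cancel $r!(r-1)!$ in the torsion-free ring $K_0/(L-1)$.
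\end{proof}

\subsection{Closed formulas.}

\begin{corollary}\label{Total}
Let $d\equiv\pm1\bmod r$. The Hodge numbers of $M_{r,d}$ satisfy
\[ \sum_{p,q}h^{p,q}\,w^{p-q}=\frac{2g}{r(r-1)}\binom{(2g-1)r}{r-2}\,(w+2+w^{-1})^{(g-1)(r-1)}. \]
Setting $w=1$ gives \eqref{Goal3}.
\end{corollary}

\begin{proof}
The homomorphism $H\mapsto\sum h^{p,q}w^{p-q}$, $v\mapsto 1$, sends $f$ to $(y+\omega)^g$, where $\omega=w+2+w^{-1}$. Define $t$ by $u=\omega t(1+t)$. From the identity
\[ \sum_{k\ge1}\binom{2k}k\frac{x^k}k=2\log\frac2{1+\sqrt{1-4x}} \]
with $x=-t(1+t)$, we get $\Phi(u)=\omega^g(1+t)^{2g}$. So Proposition \ref{Lagrange} reads $t=z\omega^{g-1}(1+t)^{2g-1}$. With $N=(2g-1)r$, Lagrange inversion gives
\[
rS_r=\omega\,[z^r](t+t^2)=\frac{\omega^{(g-1)r+1}}r\left(\binom N{r-1}+2\binom N{r-2}\right)=\omega^{(g-1)r+1}\,\frac{2g}{r-1}\binom N{r-2}.
\]
Divide by $rJ=r\omega^g$.
\end{proof}

\begin{corollary}
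Fix any coprime $r,d$. Then $4^{-g(r-1)}\dim H^*(M_{r,d})$ is a polynomial in $g$ with leading term
\[ \frac{r^{r-3}}{(r-1)!}\Big(\frac g2\Big)^{r-1}. \]
\end{corollary}

\begin{proof}
Apply the Poincar\'e map and put $v=e^\tau$, so that $f(X_i)=4^g\cosh^{2g}((i-\frac12)\tau)$. By \eqref{Centered}, $4^{-g(r-1)}\cl{M_{r,d}}$ is a finite sum of terms $\tau^{2-2r}\alpha(\tau)e^{g\beta(\tau)}$. Here $\alpha$ and $\beta$ are power series independent of $g$, with $\beta=O(\tau^2)$, and neither $\beta$ nor $\alpha(0)$ depends on $d$. The constant term in $\tau$ is therefore a polynomial in $g$ of degree at most $r-1$, and its coefficient of $g^{r-1}$ is independent of $d$. For $d=1$ this coefficient is read off from \eqref{Goal3}.
\end{proof}

\section{Examples}
We write $\zeta[2,3]$ for $\zeta[\{2,3\}]$, and so on, and $(i)$ for $1/(X-X_i)$. In ranks $2$, $3$ and $4$ every degree coprime to $r$ is congruent to $\pm1$.

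\subsection{Ranks 2 and 3.}
Theorem \ref{Recursion} gives $S_1=J$ and $x_1=J\cdot(2)$. Hence
\[ \cl{M_{2,1}}=\zeta[2]=c_{g-1}+\sum_{j=1}^{g-1}(v^{3j}+v^{-3j})\,c_{g-1-j}, \]
which is the decomposition of \cite{dB2,Lee,BGM}. Next, $x_2=S_2\cdot(3)+(v^2+v^{-2})J^2\cdot(2)(3)$, so
\[ \cl{M_{3,1}}=\zeta[2]\,\zeta[3]+(v^2+v^{-2})\,J\,\zeta[2,3]. \]
At $v=1$ this is $f_1^2+2Jf_2$, matching the three Tamari intervals of size $2$. For $g=2$ we have $\zeta=X+c_1$, and the Betti numbers up to the middle degree are
\[ 1,\ 0,\ 1,\ 4,\ 3,\ 8,\ 9,\ 12,\ 20. \]
The total dimension is $96$, as \eqref{Goal3} predicts.

\subsection{Rank 4.}
One more step of the recursion gives
\[
\cl{M_{4,1}}=\cl{M_{3,1}}\,\zeta[4]+J\zeta[2]\left(\frac{[5][6]}{[3][4]}\,\zeta[3,4]+\frac{[2][5]}{[4]}\,\zeta[2,4]\right)+\frac{[5][6]}{[2][3]}\,J^2\zeta[2,3,4].
\]
The two middle coefficients are not Laurent polynomials. However, by \eqref{Nodes},
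\[ [2][5]\,\zeta[2,4]=[4]\,\zeta[2,3]+[6]\,\zeta[3,4]. \]
Using also $[5]+[3]=[2][4]$, we obtain
\begin{align*}
\cl{M_{4,1}}={}&\zeta[2]\zeta[3]\zeta[4]+(v^2+v^{-2})\,J\zeta[2,3]\zeta[4]+J\zeta[2]\zeta[2,3]\\
&+(v^4+v^2+v^{-2}+v^{-4})\,J\zeta[2]\zeta[3,4]+(v^6+v^2+1+v^{-2}+v^{-6})\,J^2\zeta[2,3,4].
\end{align*}
All coefficients now lie in $\N[v^{\pm1}]$. So $H^*(M_{4,1})$ is itself a direct sum of Tate twists of the cohomology of products of symmetric powers and Jacobians. There are $1+2+1+4+5=13$ terms, as many as there are Tamari intervals of size $3$. For $g=2$ the Betti numbers up to the middle degree are
\[ 1,\ 0,\ 1,\ 4,\ 3,\ 8,\ 11,\ 20,\ 30,\ 36,\ 61,\ 80,\ 103,\ 120,\ 142,\ 168. \]
The total dimension is $1408=4^3\cdot22$, again in agreement with \eqref{Goal3}.

\appendix
\section{The recursion at $v=1$}

We prove Proposition \ref{Lagrange}. Let $\Bbbk=\Q(J,c_0,\dots,c_{g-1})$. By Theorem \ref{Recursion} and Lemma \ref{Residues}, the expansions of the $x_n^\pm$ at $X=\infty$ have coefficients regular at $v=1$. So we may set $v=1$ in Lemmas \ref{Product} and \ref{Residues}. For $n\ge1$, the functions $x_n^\pm$ then become polynomials in $1/y$ of degree at most $n$, without constant term. Put $x^\pm=\sum_nx_n^\pm z^n$, $\partial=z\,d/dz$, and $\rho=(1-4u/y)^{1/2}$.

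\begin{lemma}\label{Inverse}
At $v=1$ we have $2\rho\,\partial(z^{1/2}x^+)=z^{1/2}x^+$ and $x^+x^-=1$.
\end{lemma}

\begin{proof}
The operator $2\partial$ acts on $z^{n+\epsilon/2}$ by $e=2n+\epsilon$. We have $4n(n+\epsilon)=e^2-1$ and $(e-k)(e-2k)=(e-2k)^2+k(e-2k)$. So Lemma \ref{Product} at $v=1$ says that $\chi=z^{\epsilon/2}x^\epsilon$ satisfies
\[ y\,(\partial^2-\tfrac14)\chi=4u\,\partial^2\chi+2(\partial u)\,\partial\chi,\qquad\text{that is,}\qquad(2\rho\,\partial)^2\chi=\chi. \]
Define
\[ x=\exp\Big(\frac12\int_0^z(\rho^{-1}-1)\,\frac{dz}z\Big). \]
Then $2\rho\,\partial$ acts on $(z^{1/2}x)^{\pm1}$ by $\pm1$, so both of these series are solutions. For $\epsilon=+1$ the recursion determines a solution from its first coefficient, and hence $x^+=x$. For $\epsilon=-1$ it determines a solution from its first two coefficients. By Lemma \ref{Residues}, $x_1^-=-J/y=-x_1^+$. Hence $x^-=1/x$.
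\end{proof}

\begin{proof}[Proof of Proposition \ref{Lagrange}]
Write $x=x^+$. By Lemmas \ref{Residues} and \ref{Inverse}, $1/x=1-z\pol(fx/y)$. Therefore
\[ H=\frac1x+\frac{zfx}y \]
is a polynomial in $y$, of degree at most $g-1$, with coefficients in $\Bbbk[[z]]$. So is $H'=(2\partial-1)H$. Applying $2\rho\,\partial$ to $z^{-1/2}H$ and using Lemma \ref{Inverse}, we get $\rho H'=zfx/y-1/x$. Thus
\begin{equation}\label{TwoRoots}
H-\rho H'=\frac2x,\qquad H+\rho H'=\frac{2zfx}y.
\end{equation}
The series $x$ and $\rho$ lie in $\Bbbk[[z,z/y]]$, and they are congruent to $1$ modulo $z/y$. Since $u=Jz+\cdots$, we may replace $z/y$ by a new formal variable $\eta$, defined by
\[ y=u\,\frac{(1+\eta)^2}\eta,\qquad\text{so that}\qquad\rho=\frac{1-\eta}{1+\eta}. \]
Equations \eqref{TwoRoots} then hold in $\Bbbk[[z,\eta]][\eta^{-1}]$. Let
\[ \Gamma(\eta)=\tfrac12\big((1+\eta)H-(1-\eta)H'\big). \]
This is a Laurent polynomial in $\eta$ with coefficients in $\Bbbk[[z]]$. The polynomials $H$ and $H'$ are invariant under $\eta\mapsto\eta^{-1}$, so \eqref{TwoRoots} gives
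\[ \Gamma(\eta)=\frac{1+\eta}x,\qquad \Gamma(\eta^{-1})=\frac{1+\eta}\eta\cdot\frac{zfx}y,\qquad \Gamma(\eta)\,\Gamma(\eta^{-1})=\frac{zf}u. \]
By the first formula, $\Gamma$ is a polynomial in $\eta$ with constant term $1$. Modulo $z$ the third formula reads $\Gamma(\eta)\Gamma(\eta^{-1})=1$, and so $\Gamma\equiv1\bmod z$. Hence $\log\Gamma(\eta)$ is defined in $\Bbbk[\eta][[z]]$, and it involves only positive powers of $\eta$.

Now take the logarithm of the third formula, and extract the constant term in $\eta$. The left side gives $0$, and the constant term of $y^k$ is $\binom{2k}ku^k$. Therefore
\[ 0=\log\frac{Jz}u+\sum_{k\ge1}\binom{2k}k\frac{\pi_k}k\,u^k, \]
which is the equation $u=z\Phi(u)$.
\end{proof}

\end{document}
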